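\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\tL}{\widetilde{\Lambda}}

\title[Minimal co-induced actions]{Minimal co-induced actions and boundaries of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{co-induced action, minimal subshift of finite type, boundary action, relatively hyperbolic group, Dehn filling}
\subjclass[2020]{37B05, 37B10, 20F65, 20F67}

\begin{document}

\begin{abstract}
We study minimality of co-induced actions. Suppose that a countable torsion-free group $H$ acts on an infinite compact metrizable space minimally, strongly proximally, and with a compressible open set. We prove that $H$ is a malnormal subgroup of infinite index in a group $G$ for which the co-induced action is again minimal and strongly proximal. For the action of the free group $F_2$ on its boundary, this answers a question of Salo. The group $G$ can be generated by $H$ and one more element. It can also be chosen not to be finitely generated, which gives such a group with an infinite minimal subshift of finite type.
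\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a subgroup of a countable group $G$, and suppose that $H$ acts on a compact space $X$. The shift action of $G$ on
\[ X^{G/H}=\{ \xi: G \to X : \xi(gh)=h^{-1}\xi(g) \mbox{ for all } g \in G,\ h \in H \} \]
is called the \emph{co-induced action}. A point of $X^{G/H}$ consists of one point of $X$ for each left coset of $H$, and these points can be chosen independently. For this reason, co-induced actions usually have many closed invariant subsets, and it is not obvious that they can be minimal, except in the trivial cases $H=G$ and $|X|=1$.

The question when they are minimal comes from the study of generic actions on the Cantor space. Kechris and Rosendal \cite{KeRo} proved that $\ZZ$ has an action with a comeager conjugacy class, and Kwiatkowska \cite{Kw} proved the same for all finitely generated free groups. Doucha \cite{Do} characterized the groups with this property in terms of subshifts. For groups that are not finitely generated, Doucha, Melleray and Tsankov \cite[Theorem 1.7]{DoMeTs} showed that his condition amounts to the density of minimal sofic shifts. Every sofic shift on such a group is co-induced from a proper subgroup, and they asked \cite[Question 7.18]{DoMeTs} whether any such group has a non-trivial minimal subshift of finite type, or at least a non-trivial minimal sofic shift.

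Salo \cite{Sa} found a minimal sofic shift on a group of the form $(F_4 \times F_2) \rtimes F_\infty$. He left the question about subshifts of finite type open, and singled out the following problem \cite[Question 3]{Sa}: is $F_2$ a proper subgroup of a group $G$ such that the action co-induced from the boundary action $F_2 \curvearrowright \partial F_2$ is minimal? In Salo's example the subgroup $H$ is normal, and minimality holds because the copies of $X$ twisted by automorphisms of $H$ are disjoint. This cannot work for $\partial F_2$, since every automorphism of $F_2$ extends to the boundary (see Remark \ref{re:Normal}).

We answer Salo's question in the affirmative, and for a large class of actions. In Theorem \ref{th:Main}, we show that every metrizable boundary $X$, in the sense of Furstenberg, of a countable torsion-free group $H$ co-induces to a boundary of a larger group $G$, provided that $X$ satisfies a mild recurrence condition. The condition holds for Gromov boundaries of hyperbolic groups and, more generally, for all infinite boundaries with a compressible open set. The subgroup $H$ is malnormal in $G$, and $G/\ncl{H}$ can be any non-trivial countable free group. In particular (see Corollary \ref{co:Salo}), the boundary action of $F_2$ co-induces to a minimal subshift of finite type on a $3$-generated group, and also on a group that is not finitely generated. The latter answers the remaining part of \cite[Question 7.18]{DoMeTs}. We do not decide whether a group that is not finitely generated can have a generic action.

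The proof rests on a counting argument. The translates of a pattern supported on $m$ cosets of $H$ are the edges of an $m$-uniform hypergraph on $G/H$. A point of $X^{G/H}$ avoids the pattern only if each edge is spoiled by one of its vertices. Strong proximality lets us select edges at a vertex so that the vertex can spoil only a small fraction of them. Hence it is enough to close the selected edges up into a finite hypergraph. In Proposition \ref{pr:Peripheral}, we show that the selection can be made so that the required relations lie in a peripheral free subgroup, and then we impose them by Dehn filling. Using finite graphs as relators goes back to Rips and Segev \cite{RiSe} and Gromov \cite{Gr}, and our construction of peripheral free subgroups is modeled on one by Dahmani, Guirardel and Osin \cite{DaGuOs}.

\section{Definitions}

For a countable group $G$, by a \emph{$G$-flow} we mean a non-empty compact metrizable space with an action of $G$ by homeomorphisms. A flow is \emph{minimal} if all its orbits are dense. It is a \emph{$G$-boundary} if, for every Borel probability measure $\mu$ on it, the weak$^*$ closure of $G\mu$ contains all point masses. Equivalently, it is minimal and strongly proximal (see \cite{Fu}, \cite{Gl}).

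Let $X$ be an $H$-flow. We say that $X$ is \emph{overlapping} if for every non-empty open $U \subseteq X$ there is a non-empty open $U' \subseteq X$ such that $U' \subseteq hU$ for infinitely many $h \in H$. A non-empty open set is \emph{compressible} if every non-empty open set contains a translate of it. The flow is \emph{extremely proximal} if every non-empty open set contains a translate of every proper closed set.

For $H \leq G$, the group $G$ acts on $X^{G/H}$ by $(\gamma \xi)(g)=\xi(\gamma^{-1}g)$. Let $g_1, \ldots, g_m \in G$ lie in pairwise distinct left cosets of $H$, and let $U_1, \ldots, U_m \subseteq X$ be non-empty and open. The sets
\[ W(\bar{g},\bar{U})=\{ \xi \in X^{G/H}: \xi(g_i) \in U_i \mbox{ for all } i \leq m \} \]
form a basis of the topology of $X^{G/H}$. Note that $\xi \in \gamma W(\bar{g},\bar{U})$ iff $\xi(\gamma g_i) \in U_i$ for all $i$. If $X \subseteq A^H$ is a subshift, then $\xi \mapsto (\xi(g)(1))_{g \in G}$ identifies $X^{G/H}$ with the subshift of $A^G$ defined by the same forbidden patterns as $X$. Thus, co-induction preserves the property of being a subshift of finite type.

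A subgroup $H \leq G$ is \emph{malnormal} if $H \cap gHg^{-1}=\{1\}$ for all $g \in G \setminus H$. By $\ncl{H}$, we denote the normal closure of $H$ in $G$.

We use relative hyperbolicity in the sense of Osin \cite{Os1}, so peripheral subgroups need not be finitely generated. Let $S$ be a finite symmetric subset of $G$ such that $S \cup H$ generates $G$, and let $\Gamma$ be the Cayley graph of $G$ with respect to the alphabet $S \sqcup H$. For $h \in H$, let $\hat{d}(1,h) \in [0,\infty]$ be the least length of a path in $\Gamma$ from $1$ to $h$ that contains no $H$-labeled edge between elements of $H$. By \cite[Proposition 4.28]{DaGuOs}, $G$ is hyperbolic relative to $H$ iff for some (equivalently, every) such $S$, the graph $\Gamma$ is hyperbolic, and the sets $\{h \in H: \hat{d}(1,h) \leq r\}$, $r<\infty$, are finite. This property passes from $G$ to $G * \ZZ$. Also, a finite group can be removed from any collection of peripheral subgroups (see \cite[Theorem 2.40]{Os1}).

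We will need two theorems of Osin. The second one was proved independently, for finitely generated torsion-free groups, by Groves and Manning \cite{GrMa}.

\begin{theorem}[{\cite[Theorem 1.5]{Os2}}]
\label{th:Embedded}
Let $G$ be hyperbolic relative to $H$, let $S$ be as above, and let $Q \leq G$ be generated by a finite set $Y$. Suppose that
\begin{enumerate}
\item there is $C$ such that $|q|_Y \leq C|q|_{S \cup H}+C$ for all $q \in Q$,
\item $Q \cap gQg^{-1}$ is finite for all $g \in G \setminus Q$.
\end{enumerate}
Then $G$ is hyperbolic relative to $\{H,Q\}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Os3}}]
\label{th:Filling}
Let $G$ be hyperbolic relative to $\{H,Q\}$. There is a finite set $\mathcal{F} \subseteq G \setminus \{1\}$ with the following property. If $N$ is a normal subgroup of $Q$ disjoint from $\mathcal{F}$, then $H$ and $Q/N$ embed in $G/\ncl{N}$ via the natural maps, and $G/\ncl{N}$ is hyperbolic relative to $\{H,Q/N\}$.
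\end{theorem}

\section{Boundaries and coverings by translates}

Let $W$ be a subset of a $G$-flow $Y$, and let $\epsilon>0$. We say that a non-empty finite sequence $\gamma_1, \ldots, \gamma_M \in G$ is an \emph{$\epsilon$-covering} for $W$ if every point of $Y$ belongs to $\gamma_j W$ for at least $(1-\epsilon)M$ indices $j$. The first lemma is a standard application of the Hahn--Banach theorem.

\begin{lemma}
\label{le:Covering}
Let $Y$ be a $G$-flow. The following are equivalent:
\begin{enumerate}
\item $Y$ is a $G$-boundary,
\item for every non-empty open $W \subseteq Y$ and $\epsilon>0$, there are $\epsilon$-coverings for $W$ of all sufficiently large lengths,
\item for every non-empty open $W \subseteq Y$ and $\epsilon>0$, there is an $\epsilon$-covering for $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove (1)$\Rightarrow$(2), fix a continuous $f:Y \to [0,1]$ that vanishes outside $W$ and attains the value $1$, and put $f_\gamma(y)=f(\gamma^{-1}y)$. Suppose that the convex hull of the functions $f_\gamma$ misses the open convex set $O=\{u \in C(Y): \min u>1-\epsilon/2\}$. A functional separating these two sets is bounded below on $O$, so it is positive. After normalizing it, we get a probability measure $\mu$ with $\int f_\gamma \, d\mu \leq 1-\epsilon/2$ for all $\gamma$, which contradicts (1). Thus, there is a finitely supported probability measure $\nu$ on $G$ such that
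\[ \nu(\{\gamma: y \in \gamma W\})>1-\epsilon/2 \quad \mbox{for all } y \in Y. \]
For all large $M$, the measure $\nu$ is within $\epsilon/2$, in the $\ell^1$-norm, of the empirical distribution of a sequence of length $M$. This sequence is as required.

The implication (2)$\Rightarrow$(3) is trivial. If (3) holds, and $\mu$ is a probability measure, then $\mu(\gamma_j W) \geq 1-\epsilon$ for some term $\gamma_j$ of an $\epsilon$-covering for $W$. Letting $W$ shrink to a point $y$, and $\epsilon$ tend to $0$, we see that the point mass at $y$ is in the closure of $G\mu$.
\end{proof}

In an overlapping boundary, every term of a covering can be chosen in infinitely many ways.

\begin{lemma}
\label{le:Flexible}
Let $X$ be an overlapping $H$-boundary, let $U \subseteq X$ be non-empty and open, and let $\epsilon>0$. For all sufficiently large $n$, there are infinite sets $P_1, \ldots, P_n \subseteq H$ such that every sequence in $P_1 \times \ldots \times P_n$ is an $\epsilon$-covering for $U$.
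\end{lemma}

\begin{proof}
Fix a non-empty open $U'$ such that $I=\{h \in H: U' \subseteq hU\}$ is infinite. Let $h_1, \ldots, h_n$ be an $\epsilon$-covering for $U'$, given by Lemma \ref{le:Covering}, and put $P_c=h_cI$. Then $h_cU' \subseteq pU$ for every $p \in P_c$.
\end{proof}

\begin{lemma}
\label{le:Examples}
An infinite minimal flow with a compressible open set is overlapping. An infinite extremely proximal flow is an overlapping boundary.
\end{lemma}

\begin{proof}
An infinite minimal flow has no isolated points, so every non-empty open $U$ contains pairwise disjoint non-empty open sets $U_0,U_1, \ldots$. If $U'$ is compressible, choose $h_j$ with $h_j^{-1}U' \subseteq U_j$. The elements $h_j$ are pairwise distinct, and $U' \subseteq h_jU$.

Now let $X$ be infinite and extremely proximal. For every probability measure $\mu$ and $\epsilon>0$, there is a non-empty open set of measure less than $\epsilon$. Its complement can be moved into any non-empty open set, so $X$ is a boundary. Every non-empty open set that is not dense is compressible.
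\end{proof}

The next two observations are not used in the proof of the main theorem, but they explain its shape.

\begin{remark}
\label{re:Normal}
Suppose that $H \lneq G$, $|X|>1$, and the action of $H$ on $X$ extends to $G$. Then the functions $g \mapsto g^{-1}x$, $x \in X$, form a proper closed invariant subset of $X^{G/H}$. In particular, $(\partial F_2)^{G/F_2}$ is not minimal if $F_2$ is a proper normal subgroup of $G$.
\end{remark}

\begin{proposition}
\label{pr:Hall}
Suppose that $|X|>1$, and $X^{G/H}$ is minimal. Then for any $g_1, \ldots, g_m \in G$ lying in pairwise distinct left cosets of $H$, there is a finite $\Sigma \subseteq G$ such that
\[ |\{ \gamma g_i H: \gamma \in \Sigma,\ i \leq m\}|<|\Sigma|. \]
\end{proposition}

\begin{proof}
Otherwise, Hall's marriage theorem for families of finite sets gives indices $i(\gamma)$, $\gamma \in G$, such that the cosets $\gamma g_{i(\gamma)}H$ are pairwise distinct. Fix $x \in X$, and put $U_i=X \setminus \{x\}$. There is $\xi \in X^{G/H}$ with $\xi(\gamma g_{i(\gamma)})=x$ for all $\gamma$, and the orbit of $\xi$ misses $W(\bar{g},\bar{U})$.
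\end{proof}

For $g_1=1$ and $g_2=g \notin H$, the proposition implies that $\langle H,g \rangle$ is not the free product $H * \langle g \rangle$; this obstruction is due to Doucha \cite{Do}. So we cannot get minimality by adding new generators. We have to add relations inside every subgroup that strictly contains $H$.

\section{Peripheral free subgroups}
\label{se:Free}

Throughout this section, $H$ is a torsion-free group, $G$ is hyperbolic relative to $H$, $m \geq 2$, and $g_1, \ldots, g_m \in G$ lie in pairwise distinct left cosets of $H$. We fix a finite symmetric $S \subseteq G \setminus H$ that contains all the elements $g_i^{-1}g_j$, $i \neq j$, and such that $S \cup H$ generates $G$.

Let $K$ be the graph with the vertex set $G/H$, and edges $\{gH,gsH\}$, where $g \in G$, $s \in S$. For neighbors $u,w$ of a vertex $v$, the \emph{angle} $\angle_v(u,w) \in [0,\infty]$ is the distance between $u$ and $w$ in the graph obtained from $K$ by deleting $v$. The group $G$ acts on $K$ preserving angles. The following two lemmas are variants of well-known facts about fine hyperbolic graphs (see \cite{Bo}, \cite{Da}).

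\begin{lemma}
\label{le:Graph}
\mbox{}
\begin{enumerate}
\item The graph $K$ is hyperbolic, and $d_K(H,gH) \leq |g|_{S \cup H}$ for all $g \in G$.
\item For every $r \geq 0$ there is a finite symmetric $B_r \subseteq H$ such that, for all $g \in G$, $h,h' \in H$ and $s,s' \in S$,
\[ \angle_{gH}(ghsH,gh's'H) \leq r \mbox{ implies } h^{-1}h' \in B_r. \]
\item Only the identity fixes two adjacent vertices of $K$. Moreover, $H$ is malnormal in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge of $K$ can be traversed in $\Gamma$, starting from any element of its initial coset, by at most one $H$-labeled edge followed by an $S$-labeled edge. Hence
\[ d_K(gH,g'H) \leq d_\Gamma(g,g') \leq 2d_K(gH,g'H)+1, \]
which proves (1).

In (2), we can assume that $g=h=1$. A path of length at most $r$ from $sH$ to $h's'H$ that avoids the vertex $H$ gives a path in $\Gamma$ from $s$ to $h's'$, of length at most $2r+1$, whose $H$-labeled edges lie in cosets other than $H$. Thus, we can put $B_r=\{b \in H: \hat{d}(1,b) \leq 2r+3\}$.

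If $z$ fixes the vertices $H$ and $sH$, then $z \in H$, and all powers of $z$ belong to $B_0$ by (2). As $H$ is torsion-free, $z=1$. Every edge is a translate of an edge of this form. Finally, any $g \notin H$ can be added to $S$ together with its inverse, so $H \cap gHg^{-1}=\{1\}$.
\end{proof}

Fix an integer $\delta \geq 1$ such that in every geodesic triangle in $K$, each vertex on one side is within $\delta$ of a vertex on the other two sides. Put $\theta=16\delta+2$. We call a path $\ldots, v_{j-1},v_j,v_{j+1}, \ldots$ in $K$ \emph{straight} if $\angle_{v_j}(v_{j-1},v_{j+1})>\theta$ at all its interior vertices.

\begin{lemma}
\label{le:Straight}
Every straight path is a geodesic. Two bi-infinite straight paths at a finite Hausdorff distance from each other have the same vertices.
\end{lemma}

\begin{proof}
Let $\alpha$, $\beta$ be geodesics from $v$ to vertices $a,b \neq v$, with second vertices $u$, $w$, and let $\gamma$ be a geodesic from $a$ to $b$ that avoids $v$. We claim that $\angle_v(u,w) \leq 8\delta+2$. Let $a'$ be the vertex of $\alpha$ at distance $\min(\delta+1,d_K(v,a))$ from $v$. Either $a'=a$, or $a'$ is joined to $\beta \cup \gamma$ by a path of length at most $\delta$, which necessarily avoids $v$. If this path ends on $\beta$, then $\angle_v(u,w) \leq 4\delta$. So we can assume that $u$, and likewise $w$, is joined to $\gamma$ by a path of length at most $2\delta$ that avoids $v$. The segment of $\gamma$ between the ends of these two paths has length at most $4\delta+2$, and the claim follows.

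Let $v_0, \ldots, v_k$ be straight, $k \geq 2$, and suppose that $v_0, \ldots, v_{k-1}$ is a geodesic. By the claim, every geodesic from $v_0$ to $v_k$ passes through $v_{k-1}$, so it has length $k$. The first statement follows by induction.

Now let $\ell$, $\ell'$ be bi-infinite straight paths at Hausdorff distance $D$, and suppose that a vertex $v$ of $\ell$ is not on $\ell'$. Let $u,w$ be the neighbors of $v$ on $\ell$. Choose $a,b \in \ell$ on opposite sides of $v$, at distance greater than $D+4\delta+1$ from it, and $a_1,b_1 \in \ell'$ within $D$ of $a$, $b$, respectively. In the geodesic quadrilateral $a,b,b_1,a_1$, the two vertices of $\ell$ at distance $2\delta+1$ from $v$ are within $2\delta$ of the other three sides. They are too far from the two short sides, so they are within $2\delta$ of $\ell'$. Hence $u$ and $w$ are joined to $\ell'$ by paths of length at most $4\delta$ that avoid $v$. The segment of $\ell'$ between their ends has length at most $8\delta+2$, so $\angle_v(u,w) \leq \theta$, a contradiction.
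\end{proof}

We fix a prime $n>m$, and define a bipartite graph $\Lambda$ with parts
\[ V=\{1, \ldots, m\} \times \ZZ/n\ZZ, \qquad E=\ZZ/n\ZZ \times \ZZ/n\ZZ, \]
by joining $(i,a) \in V$ to $(b,c) \in E$ iff $a=b+ic$. We call elements of $V$ \emph{points}, and elements of $E$ \emph{lines}. The point $(i,a)$ has \emph{kind} $i$, and the line $(b,c)$ has \emph{slope} $c$. Every line is adjacent to exactly one point of each kind, and every point is adjacent to exactly one line of each slope. Two points of different kinds have exactly one common neighbor, and two distinct points of the same kind have none. In particular, $\Lambda$ is connected.

Suppose that we are given infinite sets $P_{i,c} \subseteq H$, for $i \leq m$ and $c \in \ZZ/n\ZZ$. Put $B=B_\theta$. For every edge $\{v,e\}$ of $\Lambda$, where $v$ has kind $i$ and $e$ has slope $c$, we choose $p_{v,e} \in P_{i,c}$ so that
\begin{enumerate}
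\item[(a)] $p_{v,e}^{-1}\,p_{v,e'} \notin B$, whenever $e \neq e'$,
\item[(b)] $p_{v,e}^{-1}\,p_{v,e'} \notin B \, p_{w,f}^{-1}\,p_{w,f'} \, B$, whenever $v \neq w$, $e \neq e'$ and $f \neq f'$.
\end{enumerate}
This can be done one edge at a time. Indeed, there are finitely many conditions, and no edge occurs twice in the same condition. So each condition excludes only finitely many values for the last of its edges to be considered.

For a point $v$ of kind $i$, we label the edge from $v$ to $e$ by $p_{v,e}\,g_i^{-1}$, and the opposite edge by the inverse of this element. Fix a point $v_0$, and its lift $\tilde{v}_0$ to the universal cover $\tL$ of $\Lambda$. Vertices of the tree $\tL$ will be written with tildes, and their images in $\Lambda$ without. Let $x(\tilde{u}) \in G$ be the product of the labels along the reduced path from $\tilde{v}_0$ to $\tilde{u}$. Products of labels along loops define a homomorphism $\rho:\pi_1(\Lambda,v_0) \to G$ such that $x(q\tilde{u})=\rho(q)x(\tilde{u})$. By definition,
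\begin{equation}
\label{eq:Incidence}
x(\tilde{e})\,g_i=x(\tilde{v})\,p_{v,e}
\end{equation}
whenever a point $\tilde{v}$ of kind $i$ is adjacent to a line $\tilde{e}$. Let $Q$ be the image of $\rho$.

\begin{proposition}
\label{pr:Peripheral}
The homomorphism $\rho$ is injective, $Q \leq \ncl{H}$, and $G$ is hyperbolic relative to $\{H,Q\}$.
\end{proposition}

\begin{proof}
Modulo $\ncl{H}$, the product of the labels along a path from a point of kind $i$ to a point of kind $j$ is $g_i^{-1}g_j$. Hence $Q \leq \ncl{H}$.

For a point $\tilde{v}$, put $\phi(\tilde{v})=x(\tilde{v})H$. Suppose that $\tilde{v},\tilde{e},\tilde{w}$ is a reduced path, and let $i \neq j$ be the kinds of $\tilde{v}$, $\tilde{w}$. By (\ref{eq:Incidence}),
\begin{equation}
\label{eq:Neighbor}
\phi(\tilde{w})=x(\tilde{e})\,g_jH=x(\tilde{v})\,p_{v,e}\,sH, \quad \mbox{where } s=g_i^{-1}g_j \in S.
\end{equation}
So $\phi(\tilde{v})$ and $\phi(\tilde{w})$ are adjacent in $K$. By (\ref{eq:Neighbor}), Condition (a) and Lemma \ref{le:Graph}(2), the points of any reduced path in $\tL$ are mapped by $\phi$ to a straight path. Therefore, by Lemmas \ref{le:Straight} and \ref{le:Graph}(1),
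\[ \tfrac{1}{2}\,d_{\tL}(\tilde{v}_0,q\tilde{v}_0)=d_K(H,\rho(q)H) \leq |\rho(q)|_{S \cup H} \]
for every $q \in \pi_1(\Lambda,v_0)$. As $\pi_1(\Lambda,v_0)$ acts on $\tL$ freely and cocompactly, $\rho$ is injective, and Condition (1) of Theorem \ref{th:Embedded} holds. From now on, we identify $\pi_1(\Lambda,v_0)$ with $Q$.

It remains to show that $Q$ is malnormal. Suppose that $gq_1g^{-1}=q_2$, where $g \in G$ and $q_1,q_2 \in Q \setminus \{1\}$. For $j=1,2$, let $\ell_j$ be the $\phi$-image of the sequence of points on the axis of $q_j$ in $\tL$. Then $g\ell_1$ and $\ell_2$ are bi-infinite straight paths, and $q_2$ acts on each of them as a non-trivial translation. So they are at a finite Hausdorff distance, and, by Lemma \ref{le:Straight}, they are the same geodesic. For a point $\tilde{v}$ on the axis of $q_1$, let $\tilde{v}^*$ be the point on the axis of $q_2$ with $\phi(\tilde{v}^*)=g\phi(\tilde{v})$.

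We claim that $v=v^*$ in $\Lambda$. Write $gx(\tilde{v})=x(\tilde{v}^*)k$, where $k \in H$. By (\ref{eq:Neighbor}), the neighbors of $\phi(\tilde{v})$ on $\ell_1$ are $x(\tilde{v})p_{v,e}sH$ and $x(\tilde{v})p_{v,e'}s'H$, for some $e \neq e'$ and $s,s' \in S$. Their images under $g$ are the neighbors of $\phi(\tilde{v}^*)$ on $\ell_2$, so
\[ k\,p_{v,e}\,sH=p_{v^*,f}\,rH, \qquad k\,p_{v,e'}\,s'H=p_{v^*,f'}\,r'H \]
for some $f \neq f'$ and $r,r' \in S$. Lemma \ref{le:Graph}(2), applied to zero angles, shows that $b=p_{v^*,f}^{-1}\,k\,p_{v,e}$ and $b'=p_{v^*,f'}^{-1}\,k\,p_{v,e'}$ belong to $B$. Since
\[ p_{v,e}^{-1}\,p_{v,e'}=b^{-1}\,p_{v^*,f}^{-1}\,p_{v^*,f'}\,b', \]
the claim follows from Condition (b).

Now let $\tilde{v},\tilde{e},\tilde{w}$ be consecutive vertices on the axis of $q_1$, where $\tilde{e}$ is a line, and let $\tilde{e}^*$ be the line between $\tilde{v}^*$ and $\tilde{w}^*$. By the claim, both $e$ and $e^*$ are adjacent to the distinct points $v$ and $w$, so $e=e^*$. Let $q \in Q$ be the deck transformation that maps $\tilde{e}$ to $\tilde{e}^*$. It maps $\tilde{v}$ to $\tilde{v}^*$, and $\tilde{w}$ to $\tilde{w}^*$. Thus, $q^{-1}g$ fixes the adjacent vertices $\phi(\tilde{v})$ and $\phi(\tilde{w})$, and $g=q \in Q$ by Lemma \ref{le:Graph}(3). Theorem \ref{th:Embedded} finishes the proof.
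\end{proof}

\section{Minimal co-induced actions}

First, we take care of a single basic open set. When a homomorphism is injective on $H$, we identify $H$ with its image.

\begin{proposition}
\label{pr:Step}
Let $H$ be a countable torsion-free group, let $X$ be an overlapping $H$-boundary, and let $G$ be hyperbolic relative to $H$. Let $m \geq 2$, let $g_1, \ldots, g_m \in G$ lie in pairwise distinct left cosets of $H$, let $U_1, \ldots, U_m \subseteq X$ be non-empty and open, and let $\epsilon>0$. There exist a quotient $\bar{G}$ of $G$, and a non-empty finite sequence $\gamma_1, \ldots, \gamma_M \in \bar{G}$, such that
\begin{enumerate}
\item the quotient map is injective on $H$, and its kernel is contained in $\ncl{H}$,
\item $\bar{G}$ is hyperbolic relative to $H$,
\item if $\psi:\bar{G} \to G'$ is a homomorphism that is injective on $H$, and $\xi \in X^{G'/H}$, then for at least $(1-\epsilon)M$ indices $j$ we have
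\[ \xi(\psi(\gamma_jg_i)) \in U_i \quad \mbox{for all } i \leq m. \]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{le:Flexible}, there exist a prime $n>m$, and infinite sets $P_{i,c} \subseteq H$, $i \leq m$, $c \in \ZZ/n\ZZ$, such that for each $i$, every sequence in $\prod_c P_{i,c}$ is an $(\epsilon/m)$-covering for $U_i$. Let $\Lambda$, $p_{v,e}$, $x$ and $Q$ be constructed from these data as in Section \ref{se:Free}. By Proposition \ref{pr:Peripheral}, $Q$ is a free group, and $G$ is hyperbolic relative to $\{H,Q\}$. Let $\mathcal{F}$ be given by Theorem \ref{th:Filling}. Free groups are residually finite, so $Q$ has a normal subgroup $N$ of finite index that is disjoint from $\mathcal{F}$. Put $\bar{G}=G/\ncl{N}$. Then (1) holds because $N \leq Q \leq \ncl{H}$, and (2) holds because $Q/N$ is finite.

The graph $\Lambda'=N \backslash \tL$ is a finite cover of $\Lambda$, and $x$ induces a mapping from its vertices to $\bar{G}$, which we also denote by $x$. Let $V'$ and $E'$ be the sets of points and lines of $\Lambda'$. For an edge $\{v,e\}$ of $\Lambda'$, we write $p_{v,e}$ for the element assigned to its image in $\Lambda$. Let $M=|E'|$, and let $\gamma_1, \ldots, \gamma_M$ list the elements $x(e)$, $e \in E'$, with repetitions if there are any.

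Fix $\psi$ and $\xi$ as in (3). Call an edge $\{v,e\}$ of $\Lambda'$, where $v$ has kind $i$, \emph{spoiled} if $\xi(\psi(x(e)g_i)) \notin U_i$. By (\ref{eq:Incidence}),
\[ \xi(\psi(x(e)g_i))=p_{v,e}^{-1}\,\xi(\psi(x(v))), \]
so the edge is spoiled iff $\xi(\psi(x(v))) \notin p_{v,e}U_i$. The $n$ elements $p_{v,e}$ assigned to the edges at $v$ form an $(\epsilon/m)$-covering for $U_i$. Hence at most $\epsilon n/m$ edges at each point are spoiled. Since $n|V'|=mM$ is the number of all edges, there are at most $\epsilon M$ spoiled edges. Thus, at least $(1-\epsilon)M$ lines are incident with no spoiled edge, which is (3).
\end{proof}

\begin{theorem}
\label{th:Main}
Let $H$ be a countable torsion-free group, let $X$ be an overlapping $H$-boundary, and let $1 \leq \kappa \leq \aleph_0$. There exists a countable group $G \geq H$ such that
\begin{enumerate}
\item $X^{G/H}$ is a $G$-boundary; in particular, it is minimal,
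\item $G$ is generated by $H$ and $\kappa$ further elements, and $G/\ncl{H}$ is free of rank $\kappa$,
\item $H$ is malnormal, and has infinite index in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the free product of $H$ and the free group on letters $t_j$, $j<\kappa$. Fix a countable basis of $X$ that consists of non-empty sets, and contains $X$. By a \emph{task}, we mean a triple $(\bar{g},\bar{U},\epsilon)$, where $\bar{g} \in F^m$ for some $m \geq 2$, $\bar{U}$ is an $m$-tuple of basic sets, and $\epsilon>0$ is rational. We list all tasks in a sequence so that each of them appears infinitely often.

We construct groups $G_k$ that are hyperbolic relative to $H$, and homomorphisms $G_k \to G_{k+1}$ that are the identity on $H$. The group $G_k$ will be generated by $H$ and the letters $t_j$, $j<\min(k,\kappa)$, and $G_k/\ncl{H}$ will be free on these letters. Put $G_0=H$. Given $G_k$, let $G'_k=G_k * \langle t_k \rangle$ if $k<\kappa$, and $G'_k=G_k$ otherwise. Let $(\bar{g},\bar{U},\epsilon)$ be the $k$-th task. Suppose that all letters occurring in $\bar{g}$ have already been introduced, and the entries of $\bar{g}$ lie in pairwise distinct left cosets of $H$ in $G'_k$. Then we let $G_{k+1}$ be the quotient of $G'_k$ given by Proposition \ref{pr:Step} for this task. Otherwise, we put $G_{k+1}=G'_k$. By (1) and (2) of that proposition, $G_{k+1}$ has the required properties.

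Let $G$ be the direct limit of the groups $G_k$. Then $H$ embeds in $G$, and (2) holds. In particular, $H$ has infinite index. Every equality $ghg^{-1}=h'$ that holds in $G$ holds already in some $G_k$, so $H$ is malnormal by Lemma \ref{le:Graph}(3).

To prove (1), fix a non-empty open subset of $X^{G/H}$, and a rational $\epsilon>0$. This subset contains a set $W=W(\bar{g},\bar{U})$, where the $U_i$ are basic. By adding a coordinate with $U_i=X$ if necessary, we can assume that $m \geq 2$. Lift $\bar{g}$ to $F$. The entries of $\bar{g}$ lie in distinct cosets of $H$ in $G$, so the same is true in $G'_k$ for all large $k$. Hence Proposition \ref{pr:Step} was applied to the task $(\bar{g},\bar{U},\epsilon)$ at some step $k$. Its Condition (3), for the canonical homomorphism $\psi: G_{k+1} \to G$, says that $\psi(\gamma_1), \ldots, \psi(\gamma_M)$ is an $\epsilon$-covering for $W$. By Lemma \ref{le:Covering}, $X^{G/H}$ is a $G$-boundary.
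\end{proof}

The action of a non-elementary hyperbolic group on its Gromov boundary is well known to be extremely proximal. Therefore, Lemma \ref{le:Examples} gives

\begin{corollary}
\label{co:Hyperbolic}
The conclusion of Theorem \ref{th:Main} holds for every infinite boundary of a countable torsion-free group that has a compressible open set. In particular, it holds for the Gromov boundary of every non-elementary torsion-free hyperbolic group.
\end{corollary}

\subsection{The free group}

Let $F_2=\langle a,b \rangle$, and let $A=\{a,a^{-1},b,b^{-1}\}$. For a group $G \geq F_2$, let $Y_G$ be the set of all $y \in A^G$ such that, for every $g \in G$ and $s \in A$, exactly one of the equalities
\[ y(g)=s, \qquad y(gs)=s^{-1} \]
holds. In other words, $Y_G$ is the subshift of finite type consisting of all orientations of the edges $\{g,ga\}$ and $\{g,gb\}$ in which every vertex has out-degree one. Orienting all edges of the Cayley tree of $F_2$ towards a given end identifies $\partial F_2$ with $Y_{F_2}$. So $Y_G$ is the co-induced flow $(\partial F_2)^{G/F_2}$, and Corollary \ref{co:Hyperbolic}, for $\kappa=1$ and $\kappa=\aleph_0$, yields the following.

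\begin{corollary}
\label{co:Salo}
There is a $3$-generated group $G$, containing $F_2$ as a malnormal subgroup of infinite index, such that the action co-induced from $F_2 \curvearrowright \partial F_2$ is minimal and strongly proximal. There is also such a group that is countable but not finitely generated. In both cases, $Y_G$ is an infinite minimal subshift of finite type.
\end{corollary}

Our construction adds relations at infinitely many steps, so it leaves the following open.

\medskip

\textbf{Question:} Does there exist a finitely presented group $G \gneq F_2$ such that $Y_G$ is minimal?

\end{document}
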